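# Nonlinear smoothing from one cosine series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correia and Silva deduced nonlinear smoothing for a general dispersive equation from two multilinear bounds, using infinitely many normal form reductions. We give a short, self-contained proof for their whole range of exponents. We expand the profile in a cosine series in time and integrate by parts once.

One hypothesis needs care. The original argument applies its frequency-restricted bound with a centre that depends on the frequencies, and we assume the bound in that form. This reading is forced: with a constant centre, we show that the statement is true for $\sigma\le\frac12$ and false for every $\sigma\in(\frac12,1)$.

## 1. Statement and previous work

### Setting

Consider
$$\partial_tu+iL(D)u=N(u),\qquad u(0)=u_0\in H^s(\mathbb R^d),$$
where $L$ is real and $N$ is a monomial of degree $k$, possibly with derivatives and complex conjugates. Write
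$$G(t)=e^{-itL(D)},\qquad \|f\|_r=\|\langle\xi\rangle^rf\|_{L^2},\qquad \|u\|_{H^r}=\|\hat u\|_r,$$
and let $L^2_r$ be the space with norm $\|\cdot\|_r$. The profile $v(t,\xi)=e^{itL(\xi)}\hat u(t,\xi)$ satisfies
$$\partial_tv(t,\xi)=\int_{\Gamma_\xi}e^{it\Phi}\,m\prod_{j=1}^kv(t,\xi_j),\qquad \Gamma_\xi=\{\pm\xi_1\pm\dots\pm\xi_k=\xi\}.\tag{1}$$
The phase $\Phi$ is real and the symbol $m$ is polynomially bounded. Factors with a minus sign are conjugated. We omit the bars, since all our norms are invariant under conjugation.

As in [CS], we assume a local theory at some regularity $s_0\le s$.

**(LWP)** For $u_0\in H^{s_0}$ there are a time $T=T(\|u_0\|_{H^{s_0}})$ and a solution $u\in C([0,T];H^{s_0})$, depending continuously on $u_0$. If $u_0\in H^r$ with $r\ge s_0$, then $u\in C([0,T];H^r)$.

For nonnegative functions $f=(f_1,\dots,f_k)$ define
$$T_\sigma f(\xi)=\int_{\Gamma_\xi}\frac{|m|}{\langle\Phi\rangle^\sigma}\prod_jf_j(\xi_j),\qquad T^{\alpha,M}f(\xi)=\int_{\Gamma_\xi}\mathbf 1_{|\Phi-\alpha|<M}\,|m|\prod_jf_j(\xi_j).$$
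The symbol of a monomial is a product of one-variable symbols, so using $|m|$ in place of $m$ does not change the operator norms. The proof in [CS] also takes absolute values.

Fix $\varepsilon,\sigma>0$ and $\beta,\gamma\ge0$ with
$$\sigma+\gamma<1,\qquad\beta+\gamma<1.\tag{2}$$
Theorem 1 of [CS] has $\gamma=0^+$ and $\beta=\frac12^+$. The range (2) is that of Remark 2 there, for which the proof is only sketched. The two hypotheses are
$$\|T_\sigma f\|_{s+\varepsilon}\lesssim\prod_j\|f_j\|_s,\tag{A}$$
$$\Big\|\sup_{\alpha\in\mathbb R}\frac{T^{\alpha,M}f}{(|\alpha|+M)^\gamma}\Big\|_s\lesssim M^\beta\prod_j\|f_j\|_s\qquad(M\ge1).\tag{B}$$
By Fatou's lemma the supremum may be taken over rational $\alpha$, so it is measurable.

**Theorem 1.** *Assume (LWP), (A) and (B). For each $R>0$ there is $\tau(R)>0$ such that, if $\|u_0\|_{H^s}<R$ and $0\le t\le\min(T,\tau(R))$, then*
$$\|u(t)-G(t)u_0\|_{H^{s+\varepsilon}}\lesssim t^{1-\sigma}\|u_0\|_{H^s}^k.\tag{3}$$
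*Two such solutions satisfy*
$$\|u(t)-\tilde u(t)-G(t)(u_0-\tilde u_0)\|_{H^{s+\varepsilon}}\lesssim t^{1-\sigma}R^{k-1}\|u_0-\tilde u_0\|_{H^s}.\tag{4}$$
*On all of $[0,T]$, the left side of (3) is bounded in terms of $T$ and $\sup_{[0,T]}\|u(t)\|_{H^s}$.*

### How the second hypothesis must be read

The bound displayed in [CS] has the supremum outside the norm:
$$\|T^{\alpha,M}f\|_s\lesssim(|\alpha|+M)^\gamma M^\beta\prod_j\|f_j\|_s\quad\text{for each constant }\alpha.\tag{B$_0$}$$
The proof in [CS, §2.2], however, needs (B). After one normal form step, the inner phase is confined to a window centred at minus the outer phase, and that centre varies with the frequencies. The inner integral is then bounded by a function of its output frequency alone, which takes a supremum over the centre before the norm.

The difference between (B) and (B$_0$) cannot be removed by a better proof.

**Theorem 2.**

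*(a) If $\sigma\le\frac12$, then (LWP) and (A) alone give the conclusions of Theorem 1, with $t^{1/2}$ in place of $t^{1-\sigma}$.*

*(b) Let $\frac12<\sigma<1$, $s>0$ and $2s<\varepsilon<s+\sigma-\frac12$. The equation*
$$\partial_tu+i\langle D\rangle u=\bar u^2\quad\text{on }\mathbb R$$
*satisfies (LWP), (A), and (B$_0$) with $\gamma=0$, $\beta=\frac12$. Yet for every small $t>0$, the quantity $\|u(t)-G(t)u_0\|_{H^{s+\varepsilon}}$ is unbounded on the unit sphere of $H^s$.*

The conditions in (b) can be met for every $\sigma\in(\frac12,1)$. One example is $\sigma=\frac9{10}$, $s=\frac18$, $\varepsilon=\frac12$. Section 3 shows that using (B) costs nothing in the applications of the theorem in [CS].

### Previous proofs and what is new

The proof in [CS] uses the infinite normal form reduction of Guo, Kwon and Oh [GKO]. It imports from Kwon, Oh and Yoon [KOY, Lemmas 3.15 and 3.16] the estimates for tree-indexed terms of every degree. It then sums those terms and shows that a remainder vanishes. Kishimoto [K] developed an abstract version of that method for uniqueness and existence. One of his criteria uses the weight $\langle\Phi\rangle^{-1/2}$, as Theorem 2(a) does.

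The simplest later route to general smoothing results that I know is due to Correia, Oliveira and Silva [COS]; see also [CL]. It replaces normal forms by the $X^{s,b}$ theory, but has different hypotheses. It requires kernel estimates that carry the gain $\varepsilon$ uniformly in $\alpha$, whereas (B) carries no gain and may grow with $\alpha$.

The new proof is Section 2. It uses no normal forms, trees, time cutoffs, restriction norms or $X^{s,b}$ estimates, and it quotes no result from the literature. To my knowledge Theorem 2(b) is also new.

Measuring the profile by its time frequencies is Bourgain's idea [Bo]. Norms of $L^1$ and $L^p$ type in that variable appear in [GTV] and [Gr]. We use cosine series because even reflection commutes with products and produces no boundary terms. The final approximation by smooth data is as in [CS].

## 2. Proof of Theorem 1

Put $a=1-\gamma$. By (2) we can fix $b$ with
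$$\max(\sigma,\beta)<b<a\le1.$$
We use one elementary sum twice: for $0<q<p\le1$ and $x,y\in\mathbb R$,
$$\sum_{n\in\mathbb Z}\langle n-x\rangle^{-p}\langle n-y\rangle^{-1}\lesssim\langle x-y\rangle^{-q}.\tag{5}$$
Indeed, let $U$ be the larger and $V$ the smaller of the two brackets. The summand is at most $U^{-q}V^{-(1+p-q)}$. We have $U\ge\frac12\langle x-y\rangle$, and $\sum_nV^{-(1+p-q)}$ is bounded uniformly in $x,y$.

### Step 1. An algebra of cosine series

For a continuous function $g$ on $[0,\pi]$ let
$$c_n(g)=\frac1\pi\int_0^\pi g(t)\cos nt\,dt,\qquad \|g\|_{\mathcal A}=\sum_{n\in\mathbb Z}|c_n(g)|+\sup_{n\in\mathbb Z}|n|^a|c_n(g)|.$$
If this norm is finite, then $g(t)=\sum_nc_n(g)e^{int}$ on $[0,\pi]$. The coefficients of a product are the convolution of the coefficients, and $|n|^a\le|l|^a+|n-l|^a$. Hence
$$\|gh\|_{\mathcal A}\le\|g\|_{\mathcal A}\|h\|_{\mathcal A},\qquad\|1\|_{\mathcal A}=1.$$
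Integrating the series term by term and using (5), we get
$$\Big|\int_0^\pi e^{i\lambda t}g(t)\,dt\Big|\lesssim\|g\|_{\mathcal A}\sum_n\langle n\rangle^{-a}\langle n+\lambda\rangle^{-1}\lesssim\langle\lambda\rangle^{-b}\|g\|_{\mathcal A}.\tag{6}$$
For $g\in H^1(0,\pi)$ and $n\ne0$, integration by parts gives
$$c_n(g)=-\frac1{\pi n}\int_0^\pi g'(t)\sin nt\,dt.\tag{7}$$
In particular $\|g\|_{\mathcal A}\lesssim\|g\|_{H^1}$, by the Bessel and Cauchy–Schwarz inequalities.

### Step 2. The multilinear estimate

For $w=w(t,\xi)$ on $[0,\pi]\times\mathbb R^d$, set
$$\|w\|_{X^r}=\big\|\,\|w(\cdot,\xi)\|_{\mathcal A}\big\|_r.$$
For $0<\delta\le1$, the Duhamel operator on $[0,\pi\delta]$, rescaled to $[0,\pi]$, is
$$D_\delta(w_1,\dots,w_k)(t,\xi)=\delta\int_{\Gamma_\xi}m\int_0^te^{i\delta t'\Phi}\prod_jw_j(t',\xi_j)\,dt'.$$

**Proposition.** *Let $\kappa=\min(1-\sigma,\,1-\beta-\gamma)>0$. If the $w_j$ belong to $X^r$ for all $r$, then*
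$$\sup_t\|D_\delta(w_1,\dots,w_k)(t)\|_{s+\varepsilon}\lesssim\delta^{1-\sigma}\prod_j\|w_j\|_{X^s},\tag{8}$$
$$\|D_\delta(w_1,\dots,w_k)\|_{X^s}\le C\delta^\kappa\prod_j\|w_j\|_{X^s}.\tag{9}$$

*Proof.* Let $f_j(\xi)=\|w_j(\cdot,\xi)\|_{\mathcal A}$. Fix $\xi$, and let $\mu$ be the finite measure on $\Gamma_\xi$ with density $|m|\prod_jf_j(\xi_j)$. Write
$$g=D_\delta(w_1,\dots,w_k)(\cdot,\xi),\qquad S=T_\sigma f(\xi),\qquad W_M=\sup_\alpha\frac{T^{\alpha,M}f(\xi)}{(|\alpha|+M)^\gamma}.$$
Insert the formula for $g'$ into (7), and apply (6) to $\prod_jw_j(\cdot,\xi_j)$. For $n\neq0$ this gives
$$|c_n(g)|\lesssim\frac{\delta}{|n|}\sum_\pm\int\langle\delta\Phi\pm n\rangle^{-b}\,d\mu.\tag{10}$$
We estimate the two parts of $\|g\|_{\mathcal A}$ from (10).

*The sum.* Since $g(0)=0$, we have $|c_0(g)|\le\sum_{n\ne0}|c_n(g)|$. So (10) and (5) give
$$\sup_t|g(t)|\le\sum_n|c_n(g)|\lesssim\delta\int\langle\delta\Phi\rangle^{-\sigma}d\mu\le\delta^{1-\sigma}S.\tag{11}$$
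Together with (A), this proves (8).

*The supremum.* Let $K$ range over $1,2,4,\dots$. For $x\in\mathbb R$ and $n\ne0$,
$$\langle x\pm n\rangle^{-b}\lesssim\langle x\rangle^{-\sigma}+\sum_{K\le2|n|}K^{-b}\,\mathbf 1_{|x\pm n|<K}.$$
The first term covers the case $|x\pm n|\ge|n|$, where $|x|\le2|x\pm n|$. The sum covers the other case.

For $K\le2|n|$, the definition of $W_M$ gives
$$\mu\{|\delta\Phi\pm n|<K\}\le(3|n|/\delta)^\gamma\,W_{K/\delta}.$$
Since $a-1=-\gamma$, it follows from (10) that
$$\sup_n|n|^a|c_n(g)|\lesssim\delta^{1-\sigma}S+\delta^{1-\gamma}\sum_KK^{-b}W_{K/\delta}.\tag{12}$$

Add (11) and (12), and take the norm $\|\cdot\|_s$ in $\xi$. By (A) and (B), the result is at most a constant times
$$\Big(\delta^{1-\sigma}+\delta^{1-\gamma-\beta}\sum_KK^{\beta-b}\Big)\prod_j\|f_j\|_s.$$
The series converges because $b>\beta$. This proves (9). ∎

### Step 3. Continuity argument

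First let $u_0\in\bigcap_rH^r$. By (LWP), (1) and the polynomial bound on $m$, we have $v\in C^1([0,T];L^2_r)$ for every $r$.

Put $w_\delta(t,\xi)=v(\delta t,\xi)$ for $0\le\delta\le\min(1,T/\pi)$. The map $\delta\mapsto w_\delta$ is continuous into $H^1(0,\pi;L^2_r)$, which embeds in $X^r$ by Step 1. Thus $x(\delta)=\|w_\delta\|_{X^s}$ is continuous, and $x(0)=\|u_0\|_{H^s}$. By (1) and (9),
$$w_\delta=\hat u_0+D_\delta(w_\delta,\dots,w_\delta),\qquad x(\delta)\le\|u_0\|_{H^s}+C\delta^\kappa x(\delta)^k.$$

Choose $\delta_0\in(0,1]$ with $kC\delta_0^\kappa(2R)^{k-1}\le\frac12$. For $\delta\le\delta_0$, the inequality $x(\delta)\le2R$ implies $x(\delta)\le2\|u_0\|_{H^s}<2R$. By continuity, the latter holds for all $\delta\le\min(\delta_0,T/\pi)$. Now (8) with $\delta=t/\pi$ gives (3), with $\tau(R)=\pi\delta_0$.

For two solutions, telescoping the product and applying (9) gives $\|w_\delta-\tilde w_\delta\|_{X^s}\le2\|u_0-\tilde u_0\|_{H^s}$. Then (8) gives (4).

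For general $u_0\in H^s$, take $u_0^n\in\bigcap_rH^r$ converging to $u_0$ in $H^s$. Normalize them to have the same $H^{s_0}$ norm as $u_0$, and hence the same $T$. Then $u^n(t)\to u(t)$ in $H^{s_0}$, and (3) and (4) pass to the limit by Fatou's lemma.

Finally take $R>\sup_{[0,T]}\|u(t)\|_{H^s}$, and suppose $\tau=\tau(R)<T$. The sequence $u^n(\tau)-G(\tau)u_0^n$ converges in $H^{s_0}$ and is bounded in $H^{s+\varepsilon}$. By interpolation, $u^n(\tau)\to u(\tau)$ in $H^s$. We may therefore repeat the argument from the times $\tau,2\tau,\dots$. Since $G$ is unitary, the finitely many resulting bounds add. This proves Theorem 1. ∎

The proof also covers a finite sum of monomials that satisfy (A) and (B) with common exponents: one adds the estimates. The gauged derivative NLS in [CS] is an equation with two such terms.

## 3. Checking (B) in practice

This section and the next are not needed for Theorem 1.

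Hypothesis (B) can be checked separately on finitely many frequency regions. It holds on any region where the estimate is proved by discarding the condition $|\Phi-\alpha|<M$. It also holds wherever the usual Cauchy–Schwarz criterion does, namely
$$\sup_\xi\Big(\int_{\Gamma_\xi}\mathcal K^2\,\mathbf 1_{|\Phi-\alpha|<M}\Big)^{1/2}\lesssim(|\alpha|+M)^\gamma M^\beta,\qquad\mathcal K=\frac{|m|\langle\xi\rangle^s}{\prod_j\langle\xi_j\rangle^s}.\tag{13}$$
Indeed, (13) gives
$$\langle\xi\rangle^s\,\frac{T^{\alpha,M}f(\xi)}{(|\alpha|+M)^\gamma}\lesssim M^\beta\Big(\int_{\Gamma_\xi}\prod_j\langle\xi_j\rangle^{2s}f_j(\xi_j)^2\Big)^{1/2}.$$
The right side does not depend on $\alpha$, and its $L^2$ norm is $M^\beta\prod_j\|f_j\|_s$.

The arguments in [CS, §3] for cubic NLS, mKdV, modified Zakharov–Kuznetsov and gauged derivative NLS are all of these two types, with one exception. For mKdV near $\xi_1=\xi_2=\xi_3=\xi/3$, they freeze an input frequency instead of $\xi$.

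Criterion (13) holds there too. Write $\xi_j=\xi/3+\eta_j$, with $\sum\eta_j=0$ and $r=|\eta|\ll|\xi|$. Then
$$\Phi=\tfrac89\xi^3-\xi r^2-\sum_j\eta_j^3.$$
So $\Phi$ is monotone along rays, with $|\partial_r\Phi|\simeq|\xi|r$. In polar coordinates, the set $\{|\Phi-\alpha|<M\}$ therefore has area $O(M/|\xi|)$. Also $\mathcal K^2\lesssim\xi^2\langle\xi\rangle^{-4s}\le|\xi|$ for $s\ge\frac14$. This gives (13) with $\gamma=0$ and $\beta=\frac12$.

The remaining example in [CS], KdV, uses a different norm. It lies outside their Theorem 1, and we do not treat it.

## 4. Proof of Theorem 2

### Part (a)

Since $T_{1/2}\le T_\sigma$, we may take $\sigma=\frac12$. Replace $\mathcal A$ by the Banach algebra $\mathcal B=C[0,\pi]\cap H^{1/2}(0,\pi)$, with norm
$$\|g\|_{\mathcal B}=\sup|g|+[g],\qquad[g]^2=\int_0^\pi\!\!\int_0^\pi\frac{|g(t)-g(t')|^2}{|t-t'|^2}\,dt\,dt'.$$
Let $Y^r$ be the corresponding analogue of $X^r$. We use two standard facts:
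$$[g]^2\simeq\sum_n|n|\,|c_n(g)|^2,\qquad\|g\|_{\mathcal B}\lesssim\|g\|_{L^2}^{1/2}\|g\|_{H^1}^{1/2}.$$

We claim that $g(t)=\int_0^te^{i\lambda t'}P(t')\,dt'$ satisfies
$$\|g\|_{\mathcal B}\lesssim\langle\lambda\rangle^{-1/2}\|P\|_{\mathcal B}.$$
For $|\lambda|\le1$ this follows from $H^1\subset\mathcal B$. Otherwise normalize $\|P\|_{\mathcal B}=1$ and put
$$Q=\sum_{|n|\le|\lambda|}c_n(P)e^{int},\qquad h=\frac{e^{i\lambda t}Q}{i\lambda}.$$
By Parseval's identity,
$$\|g'-h'\|_{L^2}\le\|P-Q\|_{L^2}+|\lambda|^{-1}\|Q'\|_{L^2}\lesssim|\lambda|^{-1/2}.$$
Also $\|h\|_{L^2}\lesssim|\lambda|^{-1}$ and $\|h\|_{H^1}\lesssim1$, so $\|h\|_{\mathcal B}\lesssim|\lambda|^{-1/2}$. The claim follows from $g=h-h(0)+\int_0^t(g'-h')$.

Minkowski's inequality now gives
$$\|D_\delta(w_1,\dots,w_k)(\cdot,\xi)\|_{\mathcal B}\lesssim\delta^{1/2}\,T_{1/2}f(\xi),\qquad f_j(\xi)=\|w_j(\cdot,\xi)\|_{\mathcal B}.\tag{14}$$
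With (A), this yields (8) and (9) for $Y^s$, with $\sigma=\kappa=\frac12$. Step 3 applies unchanged. ∎

### Part (b)

Normalize the Fourier transform so that $\widehat{uw}=\hat u*\hat w$. Equation (1) then has both factors conjugated, and
$$m=1,\qquad\Gamma_\xi=\{\xi+\xi_1+\xi_2=0\},\qquad\Phi=\langle\xi\rangle+\langle\xi_1\rangle+\langle\xi_2\rangle.$$
The assumptions imply $s<\frac12$ and $\varepsilon<\sigma$. Fix $0<s_0<s/4$.

**Hypothesis (A).** Let $r\ge0$, $0\le e\le\theta$ and $p+\theta-e>\frac12$. On the region $|\xi_2|\le|\xi_1|$,
$$\langle\xi\rangle^{r+e}\langle\Phi\rangle^{-\theta}\lesssim\langle\xi_1\rangle^r\langle\xi_2\rangle^{e-\theta}.$$
Moreover $\|\langle\cdot\rangle^{e-\theta}f_2\|_{L^1}\lesssim\|f_2\|_p$. By Young's inequality and symmetry,
$$\|T_\theta f\|_{r+e}\lesssim\|f_1\|_r\|f_2\|_p+\|f_1\|_p\|f_2\|_r.\tag{15}$$
Taking $\theta=\sigma$, $e=\varepsilon$ and $r=p=s$ proves (A).

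**Hypothesis (B$_0$).** Since the three frequencies sum to zero,
$$0\le\Phi-2\max(|\xi|,|\xi_1|,|\xi_2|)\le3.$$
So $|\Phi-\alpha|<M$ forces one of them into the set $E=\{\eta:|2|\eta|-\alpha|<M+3\}$, which has measure $O(M)$.

Use $\langle\xi\rangle^s\lesssim\langle\xi_1\rangle^s\langle\xi_2\rangle^s$ and duality. In the resulting trilinear form, estimate the factor restricted to $E$ in $L^1$ and the other two in $L^2$. This gives
$$\|T^{\alpha,M}f\|_s\lesssim M^{1/2}\|f_1\|_s\|f_2\|_s.$$

**Hypothesis (LWP).** Combine (14) with (15), taking $\theta=\frac12$, $e=0$ and $p=s_0$. For $r\ge s_0$ we get
$$\|D_\delta(w_1,w_2)\|_{Y^r}\le C_r\delta^{1/2}\big(\|w_1\|_{Y^r}\|w_2\|_{Y^{s_0}}+\|w_1\|_{Y^{s_0}}\|w_2\|_{Y^r}\big).\tag{16}$$
Put $\rho=\|u_0\|_{H^{s_0}}$. When $\delta^{1/2}\rho$ is small, $w\mapsto\hat u_0+D_\delta(w,w)$ is a contraction on the ball of radius $2\rho$ in $Y^{s_0}$. Since $Y^r\subset C([0,\pi];L^2_r)$, this gives existence and continuous dependence.

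For persistence of regularity, divide the time interval into short pieces whose length depends only on $r$ and $\rho$. Restricting to a piece and rescaling it to $[0,\pi]$ does not increase the $\mathcal B$ norm. So on each piece the solution is the fixed point of the corresponding contraction on the ball of radius $4\rho$. If its initial value there is in $H^r$, then (16) keeps the Picard iterates bounded in $Y^r$, and their limit lies in $Y^r$ by Fatou's lemma. Induction over the pieces proves (LWP).

**Failure of smoothing.** We isolate one Picard iterate, as is usual in ill-posedness arguments (compare [BT]). Let
$$\hat u_0=\phi=h\,\mathbf 1_{[N,2N]},$$
where $h\simeq N^{-s-1/2}$ is chosen so that $\|u_0\|_{H^s}=1$. Then $\rho\simeq N^{s_0-s}\to0$ as $N\to\infty$, so for large $N$ we may take $\delta=1$. Substituting $v=\phi+D_1(v,v)$ into itself and using (16), we obtain
$$v=\phi+v_2+v_3+O_{Y^{s_0}}(\rho^4),\qquad v_2=D_1(\phi,\phi),\quad v_3=2D_1(\phi,v_2).$$
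Here $\rho^4=o(N^{-3s})$, because $s_0<s/4$.

The term $v_2$ is supported in $\xi<0$, and
$$v_2(t,-\eta)=\int_{x+y=\eta}\frac{e^{it\Psi}-1}{i\Psi}\,\phi(x)\phi(y),\qquad\Psi=\langle x+y\rangle+\langle x\rangle+\langle y\rangle.$$
Hence, with $z=x+y-\xi$ and $\Phi=\langle\xi\rangle+\langle z\rangle+\langle x+y\rangle$,
$$v_3(t,\xi)=2i\iint\frac{\phi(x)\phi(y)\phi(z)}{\Psi}\int_0^t\big(e^{it'(\Phi-\Psi)}-e^{it'\Phi}\big)\,dt'\,dx\,dy.$$

Fix $t\in(0,\pi]$ and let $\xi\in[N,2N]$. On the support of the integrand we have $\Phi\simeq\Psi\simeq N$. Since $\xi+z=x+y$, we also have
$$\Phi-\Psi=\langle\xi\rangle+\langle z\rangle-\langle x\rangle-\langle y\rangle=O(1/N).$$
The time integral is therefore $t+O(1/N)$. The support has area at least $N^2/2$, so for large $N$
$$|v_3(t,\xi)|\gtrsim t\,h^3N\simeq t\,N^{-3s-1/2}.$$
Thus $\|v_3(t)\|_{L^2[N,2N]}\gtrsim tN^{-3s}$, which dominates the remainder. We conclude that
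$$\|u(t)-G(t)u_0\|_{H^{s+\varepsilon}}\gtrsim t\,N^{\varepsilon-2s}\longrightarrow\infty.\qquad∎$$

**Remark.** On this example Theorem 1 is sharp up to the endpoint. One always has $(|\alpha|+M)^{-\gamma}T^{\alpha,M}f\lesssim T_\gamma f$, so (15) gives (B) with $\beta=0$ and any $\gamma>\frac12-s$. Condition (2) then allows any $\sigma<\frac12+s$, and Theorem 1 gives every gain $\varepsilon<2s$. The computation above excludes every $\varepsilon>2s$.
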